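\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{algorithm}[thm]{Algorithm}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sX}{\mathsf X}
\newcommand{\vp}{\mathsf p}
\newcommand{\vq}{\mathsf q}

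\title[Undecidable Identities in Free Probability]{Limits of Realizations: Undecidable Identities in Free Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.}
Linearization computes the distribution of a polynomial in free variables once its matrix coefficients are fixed. We prove that no algorithm can verify identities in distribution for coefficients of all sizes. Specifically, it is undecidable whether a selfadjoint linear pencil in free Haar unitaries, whose coefficients are built from an arbitrary unitary matrix and one reflection, always has the arcsine law.

The underlying result concerns coupled Riccati equations in a matrix $X$ and a matrix $Y$ of rank at most $r$. For every fixed $r\geq1$, it is undecidable whether their solutions satisfy a given identity in all dimensions. The problem is decidable in each single dimension, and it is decidable in all dimensions for rational functions given by realizations. The proof runs the entire Lanczos process, for matrices of any size, inside one finite system of equations.

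\section{Introduction}

The linearization method \cite{HT,BMS,HMS} determines the distribution of a polynomial or rational function in free random variables. One first replaces the function by a linear pencil with matrix coefficients, and then solves a fixed point equation for the matrix-valued Cauchy transform of the pencil. For semicircular or Haar unitary variables this equation is algebraic.

Often one wants more than a single distribution. If $u$ is a Haar unitary, then
$$X\otimes u+X^*\otimes u^*$$
has the arcsine law for every unitary matrix $X$, of every size. The fixed point equations have the same form in every dimension, so one may hope to verify such identities mechanically. For rational functions this hope is justified, and it is a main theme of Helton, Mai and Speicher \cite{HMS}. Rational identities follow from algebraic rules, they hold in all stably finite algebras, and they can be tested on matrices whose size is read off from a realization; see also \cite{HW,DM}.

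We show that the hope fails for the equations which free probability adds to this picture. There are two main results.

\begin{itemize}
\item \emph{Distributions} (Theorem \ref{thm:free}). From a counter machine and its input we construct a selfadjoint linear pencil $H(X)$ in free Haar unitaries. Its coefficients are affine in $X$, $X^*$ and $J=\diag(-1,1,\dots,1)$, where $X$ is an $N\times N$ unitary matrix. If the machine runs forever, then $H(X)$ has the arcsine law for all $N$ and all $X$. If it halts, then $H(X)$ has the arcsine law for all $X$ up to a certain size, and for almost no $X$ of any larger size.

\item \emph{Algebraic identities} (Theorem \ref{thm:main}). Fix $r\geq1$. It is undecidable whether a noncommutative algebraic power series vanishes at all pairs $(X,BC)$, where $X,B,C$ are arbitrary matrices of sizes $N\times N$, $N\times r$, $r\times N$, and $N$ is arbitrary. In systems language, identities between solutions of coupled Riccati equations are undecidable for linear systems with any fixed number of inputs and outputs.
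\end{itemize}

In both cases the size of the first counterexample has no computable bound, and no sound, effectively given list of rules proves all the valid identities.

Undecidability is familiar when one asks whether a system of matrix equations \emph{has} a solution of some size \cite{BW,Slo}. Our situation is different. The inputs are free parameters, the equations have exactly one small solution, and that solution is an algebraic function of the matrix entries. Such functions can be tested for zero \cite{KS,BCNSW}. Any reduction from the halting problem must therefore produce functions which vanish identically in all dimensions up to a noncomputable threshold, and then stop vanishing.

The mechanism is visible in one formula. A generic pair $(X,Y)$ with $\rank Y=1$ has a basis $e_0,e_1,\dots$ in which $X$ is tridiagonal and $Y$ is a multiple of the matrix unit $E_{00}$. Suppose that $S=\sigma E_{n+1,n}$ and $\bar S=\sigma E_{n,n+1}$, and put $P=S\bar S$. Then
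\begin{equation}\label{eq:step}
XP^2-(P+\bar SS)XP=\sigma^4X_{n+2,n+1}\,E_{n+2,n+1}.
\end{equation}
This is a step of the Lanczos process \cite{Lan}, written without division. It involves only three consecutive basis vectors. We may therefore replace $S$ and $\bar S$ by sums over all $n$ in a residue class modulo $3$, and all mixed terms vanish. The infinite recursion becomes a finite system of equations, whose solution is a weighted shift in the Lanczos basis. Once a shift is available, linear equations simulate a counter machine.

Several ingredients are classical. The encoding of machines by maps which are affine on residue classes goes back to Minsky \cite{Min} and Conway \cite{Con}. For $r>1$ we use the central polynomials of Formanek \cite{For} and Razmyslov \cite{Raz}. The passage to distributions uses first-return equations on a tree and a unitary dilation. The link between algebraic series and free probability has been used before to prove that Cauchy transforms are algebraic \cite{SS,And}; we use it in the opposite direction.

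The closest earlier work on the decision problem is \cite{BCNSW}, which treats algebraic series in commuting variables. For noncommuting variables with no bound on the rank, the identity problem is the multiplicity equivalence problem for context-free grammars. That problem is open, and we do not settle it. We do show that it becomes undecidable if the order of the blocks in a word is ignored (Corollary \ref{cor:bags}).

Section \ref{sec:series} collects the background on algebraic series. Section \ref{sec:lanczos} constructs the weighted shift. Section \ref{sec:machines} proves the theorem on algebraic identities. Section \ref{sec:free} proves the theorem on distributions and ends with examples.

\section{An Introduction to NC Algebraic Series}\label{sec:series}

\subsection{Series and Their Evaluations}

Let $\cF=\QQ\langle\!\langle x,y\rangle\!\rangle$ be the algebra of formal power series in two noncommuting (NC) variables. We write $f_k$ for the homogeneous part of degree $k$ of $f\in\cF$. The \textbf{evaluation} of $f$ at $X,Y\in M_N(\CC)$ is
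$$f(tX,tY)=\sum_{k\geq0}t^kf_k(X,Y)\in M_N(\CC[[t]]).$$
We say that $f$ \textbf{vanishes} at $(X,Y)$ if this series is zero. Put
$$\cV_{N,r}=\{(X,Y)\in M_N(\CC)^2:\ \rank Y\leq r\}.$$
Adding zero rows and columns shows that a series which vanishes on $\cV_{N,r}$ also vanishes on $\cV_{N',r}$ for all $N'\leq N$.

\subsection{Proper Systems}

\begin{definition}
A \textbf{proper system} is a finite list of equations
$$w_i=F_i(x,y,w_1,\dots,w_m),\qquad i=1,\dots,m,$$
where each $F_i$ is an NC polynomial with integer coefficients in which none of the monomials $1,w_1,\dots,w_m$ occurs.
\end{definition}

\begin{lem}\label{lem:unique}
A proper system has exactly one solution $w\in\cF^m$ without constant terms. For $X,Y\in M_N(\CC)$, the tuple $w(tX,tY)$ is the only solution of $W_i=F_i(tX,tY,W)$ with entries in $t\,\CC[[t]]$.
\end{lem}

\begin{proof}
In both settings, the degree $k$ part of the right-hand side depends only on the parts of the unknowns of degree less than $k$. Evaluation is a homomorphism which preserves degrees.
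\end{proof}

The components of these solutions are called \textbf{algebraic series} \cite{CS}. They converge when $\|X\|$ and $\|Y\|$ are smaller than a constant independent of $N$. Indeed, replace all coefficients of the $F_i$ by their absolute values, put $x=y=t$, and apply the implicit function theorem to obtain a convergent majorant. So our identities are also identities between ordinary matrix functions near $0$.

By adding unknowns, every proper system can be brought into the \textbf{quadratic form}
\begin{equation}\label{eq:quadratic}
w_i=\alpha_ix+\beta_iy+\sum_{j,k}c_{ijk}\,w_jw_k,\qquad \alpha_i,\beta_i,c_{ijk}\in\ZZ.
\end{equation}
To do this, introduce unknowns equal to $x$ and to $y$, and substitute them in all monomials of length at least two. Then shorten longer monomials by introducing unknowns for products of two letters. By coupled Riccati equations we mean systems of the form \eqref{eq:quadratic}.

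\subsection{The Identity Problem}

\begin{prob}\label{prob:alg}
Fix $r\geq1$. Given a proper system and a component $f$ of its solution, decide whether $f$ vanishes on $\cV_{N,r}$ for every $N$.
\end{prob}

For a single $N$ this is decidable. Writing $Y=BC$ and comparing entries gives a proper system in commuting variables, to which \cite{KS,BCNSW} apply. For rational series a single $N$ suffices, by a standard compression argument.

\begin{prop}\label{prop:rational}
Let $f=c\,(I-A_1x-A_2y)^{-1}b$ be a realization with state space dimension $d$. If $f$ vanishes on $\cV_{d+1,r}$, then it vanishes on $\cV_{N,r}$ for every $N$.
\end{prop}

\begin{proof}
Otherwise there are $(X,Y)\in\cV_{N,r}$ and a vector $\xi$ with $\|A_1\|\|X\|+\|A_2\|\|Y\|<1$ and $f(X,Y)\xi\neq0$. Let $\eta=(\eta_1,\dots,\eta_d)$ solve
$$(I-A_1\otimes X-A_2\otimes Y)\eta=b\otimes\xi.$$
Let $X',Y'$ be the orthogonal compressions of $X,Y$ to the span of $\xi,\eta_1,\dots,\eta_d$. Compression increases neither norms nor ranks, and $\eta$ also solves the compressed equation. Hence $f(X',Y')\xi=f(X,Y)\xi\neq0$, a contradiction.
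\end{proof}

\section{An Algebraic Realization of the Lanczos Process}\label{sec:lanczos}

Throughout this section $r\geq1$ is fixed.

\subsection{Tridiagonal Pairs}

We divide matrices of size $rD$ into $r\times r$ blocks, indexed by $0,\dots,D-1$. Let $\Pi_n$ be the coordinate projection onto the $n$-th block, and put $\Pi_n=0$ for $n\geq D$.

\begin{definition}
A pair $(X,Y)\in M_{rD}(\CC)^2$ is \textbf{tridiagonal of depth $D$} if $Y=\Pi_0Y\Pi_0$ and $X_{mn}=0$ whenever $|m-n|>1$.
\end{definition}

\begin{lem}\label{lem:density}
A series which vanishes at all tridiagonal pairs of depth $D$ vanishes on $\cV_{rD,r}$.
\end{lem}

\begin{proof}
Write $Y=BC$, with $B$ of size $rD\times r$ and $C$ of size $r\times rD$. Consider the condition that all block Hankel matrices
$$(CX^{i+j}B)_{0\leq i,j<n},\qquad 1\leq n\leq D,$$
are invertible. It is Zariski open in $(X,B,C)$. It holds if $X$ is the adjacency matrix of a path on $D$ vertices tensored with $I_r$, and $B=C^{T}$ is the first block column of the identity. In that case the Hankel matrices are Gram matrices of linearly independent real vectors. Since $f_k(X,BC)$ is polynomial in $(X,B,C)$, it suffices to show that the condition makes $(X,Y)$ similar to a tridiagonal pair.

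Put
$$\cK_n=\sum_{0\leq j<n}\operatorname{range}(X^jB),\qquad \cL_n=\bigcap_{0\leq i<n}\ker(CX^i).$$
The condition gives $\dim\cK_n=rn$ and $\CC^{rD}=\cK_n\oplus\cL_n$ for $0\leq n\leq D$. Hence $V_n=\cK_{n+1}\cap\cL_n$ satisfies $\cK_{n+1}=\cK_n\oplus V_n$ and $\cL_n=V_n\oplus\cL_{n+1}$. So $\CC^{rD}=V_0\oplus\dots\oplus V_{D-1}$, with summands of dimension $r$, and
$$XV_n\subseteq\cK_{n+2}\cap\cL_{n-1}=V_{n-1}\oplus V_n\oplus V_{n+1},$$
where $V_{-1}=V_D=0$. Finally, $Y$ maps into $V_0$ and annihilates $\cL_1$.
\end{proof}

\subsection{Central Polynomials}

By \cite{For,Raz}, there is a multilinear NC polynomial $c(z_1,\dots,z_e)$ with integer coefficients and $e\geq1$ whose values on $M_r(\QQ)$ are scalar matrices, not all zero. By multilinearity the same holds over every field containing $\QQ$. For $r=1$ we take $c=z_1$; only this case is needed in Section \ref{sec:free}.

Let $\mathcal I=\{0,\dots,r-1\}^2$. For a tuple $a=(a_\iota)_{\iota\in\mathcal I}$ put
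$$\kappa(a)=\sum_{\iota_1,\dots,\iota_e\in\mathcal I}c(a_{\iota_1},\dots,a_{\iota_e})^2 .$$
All values of $\kappa$ on $M_r(\CC(t))$ are scalar. If the $a_\iota$ span $M_r(\RR(t))$ over $\RR(t)$, then $\kappa(a)\neq0$. Indeed, some term is nonzero by multilinearity, and a sum of squares in $\RR(t)$ vanishes only if every term does.

Define polynomials in $x,y$ by
$$a^\circ_{(i,j)}=y(xy)^i(x^2y)^j,\qquad k^\circ=\kappa(a^\circ).$$

\begin{definition}
A real tridiagonal pair is \textbf{nondegenerate} if the blocks $Y_{00}$, $X_{n,n+1}$ and $X_{n+1,n}$, $0\leq n<D-1$, are invertible, and the $(0,0)$ blocks of the matrices $a^\circ_\iota(X,Y)$ span $M_r(\RR)$.
\end{definition}

\begin{lem}\label{lem:nondeg}
For each $D\geq2$ there is a nondegenerate pair of depth $D$ with $Y=\Pi_0$.
\end{lem}

\begin{proof}
Let $\alpha=\diag(1,\dots,r)$, and let $\zeta$ be the permutation matrix of an $r$-cycle. Choose $\lambda>0$ such that $\lambda\zeta-\alpha^2$ is invertible. Put $X_{00}=\alpha$ and $X_{01}=\lambda\zeta-\alpha^2$. Let all other blocks next to the diagonal be $I_r$, and all remaining blocks zero. The $(0,0)$ block of $a^\circ_{(i,j)}(X,\Pi_0)$ is $\lambda^j\alpha^i\zeta^j$, and these matrices span $M_r(\RR)$.
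\end{proof}

\subsection{The System}

We use unknowns $s_i$, $\bar s_i$ and $a_{i,\iota}$, where $i\in\ZZ/3\ZZ$ and $\iota\in\mathcal I$. The bar is only part of the name. Abbreviate $k_i=\kappa\big((a_{i,\iota})_\iota\big)$. Put $\delta_i=1$ if $i+1=0$ in $\ZZ/3\ZZ$, and $\delta_i=0$ otherwise. The following system is proper:
\begin{equation}\label{eq:system}
\begin{aligned}
a_{i+1,\iota}&=\delta_i\,a^\circ_\iota+s_i\,a_{i,\iota}\,\bar s_i,\\
s_{i+1}&=\delta_i\,(xk^\circ k^\circ-k^\circ xk^\circ)
+\big(xk_{i+1}s_ik_i-k_{i+1}xs_ik_i-k_ixk_{i+1}s_i\big)\,\bar s_i,\\
\bar s_{i+1}&=\delta_i\,(k^\circ k^\circ x-k^\circ xk^\circ)
+s_i\,\big(k_i\bar s_ik_{i+1}x-k_i\bar s_ixk_{i+1}-\bar s_ik_{i+1}xk_i\big).
\end{aligned}
\end{equation}
We denote its solution by the same letters, and set
$$s=s_0+s_1+s_2,\qquad \bar s=\bar s_0+\bar s_1+\bar s_2.$$
The system does not depend on the depth $D$.

\begin{prop}\label{prop:shift}
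Let $(X,Y)$ be tridiagonal of depth $D$.
\begin{itemize}
\item[(i)] The matrix $s(tX,tY)$ is supported in the blocks $(n+1,n)$, and $\bar s(tX,tY)$ is supported in the blocks $(n,n+1)$, where $0\leq n<D-1$. Their entries are polynomials in $t$.
\item[(ii)] If the pair is nondegenerate, all these blocks are invertible over $\RR(t)$.
\end{itemize}
\end{prop}

\begin{proof}
Write $\sX=tX$. We first run the recursion with an integer index $n\geq0$. Always put $K_n=\kappa\big((A_{n,\iota})_\iota\big)$. Start with
$$A_{0,\iota}=a^\circ_\iota(tX,tY),\qquad S_0=\sX K_0^2-K_0\sX K_0,\qquad \bar S_0=K_0^2\sX-K_0\sX K_0,$$
and continue with
\begin{equation}\label{eq:levels}
\begin{aligned}
A_{n+1,\iota}&=S_nA_{n,\iota}\bar S_n,\\
S_{n+1}&=\big(\sX K_{n+1}S_nK_n-K_{n+1}\sX S_nK_n-K_n\sX K_{n+1}S_n\big)\bar S_n,\\
\bar S_{n+1}&=S_n\big(K_n\bar S_nK_{n+1}\sX-K_n\bar S_n\sX K_{n+1}-\bar S_nK_{n+1}\sX K_n\big).
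\end{aligned}
\end{equation}

\emph{Step 1: supports.} We claim that
\begin{equation}\label{eq:support}
A_{n,\iota}=\Pi_nA_{n,\iota}\Pi_n,\qquad S_n=\Pi_{n+1}S_n\Pi_n,\qquad \bar S_n=\Pi_n\bar S_n\Pi_{n+1}.
\end{equation}
The first relation implies $K_n=\kappa_n\Pi_n$ for some $\kappa_n\in\CC[t]$, because $\kappa$ is central on $r\times r$ matrices and has no constant term. For $n=0$ the first relation is clear, and tridiagonality gives
\begin{equation}\label{eq:first}
S_0=\kappa_0^2\,\Pi_1\sX\Pi_0,\qquad \bar S_0=\kappa_0^2\,\Pi_0\sX\Pi_1 .
\end{equation}
Assume \eqref{eq:support} for $n$. Then $A_{n+1,\iota}$ is supported in the block $(n+1,n+1)$, so $K_{n+1}=\kappa_{n+1}\Pi_{n+1}$. The bracket in the formula for $S_{n+1}$ is therefore
$$\kappa_n\kappa_{n+1}\,(I-\Pi_{n+1}-\Pi_n)\,\sX S_n=\kappa_n\kappa_{n+1}\,\Pi_{n+2}\,\sX S_n .$$
The other bracket is its mirror image. Thus
\begin{equation}\label{eq:next}
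S_{n+1}=\kappa_n\kappa_{n+1}\,\Pi_{n+2}\sX S_n\bar S_n,\qquad
\bar S_{n+1}=\kappa_n\kappa_{n+1}\,S_n\bar S_n\sX\Pi_{n+2}.
\end{equation}
This proves \eqref{eq:support}. In particular, all these matrices are zero for $n\geq D$.

\emph{Step 2: summation over residue classes.} We claim that the finite sums
\begin{equation}\label{eq:sums}
\sum_{n\equiv i}A_{n,\iota},\qquad\sum_{n\equiv i}S_n,\qquad\sum_{n\equiv i}\bar S_n,
\end{equation}
with congruences modulo $3$, solve \eqref{eq:system} at $(tX,tY)$. The first sum is block diagonal, so $k_i$ takes the value $\sum_{n\equiv i}K_n$. Likewise $k_{i+1}$ takes the value $\sum_{n\equiv i}K_{n+1}$, where now $n\geq-1$.

Substitute these values into a product on the right of \eqref{eq:system} and expand. Each factor other than $\sX$ then carries its own index $n\equiv i$. Two consecutive such factors are adjacent or are separated by one $\sX$. Inspection of \eqref{eq:levels} shows that, if their indices agree, the block column of the first and the block row of the second differ by at most $1$. If their indices differ, they differ by a nonzero multiple of $3$. The block column and block row then differ by at least $2$, and the product is zero.

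So only the terms with one common index $n$ survive. Each product contains a factor $S_n$, so this index is nonnegative. By \eqref{eq:levels}, the surviving terms add up to the sums \eqref{eq:sums} for the class $i+1$, except for the summands with index $0$. Those are supplied by the terms with $\delta_i$.

All entries of \eqref{eq:sums} lie in $t\,\CC[t]$. By Lemma \ref{lem:unique},
$$s(tX,tY)=\sum_nS_n,\qquad \bar s(tX,tY)=\sum_n\bar S_n.$$
This proves (i).

\emph{Step 3: invertibility.} Let the pair be nondegenerate, and identify each matrix in \eqref{eq:support} with its only possibly nonzero block. The $A_{0,\iota}$ span $M_r(\RR(t))$, so $\kappa_0\neq0$. If $D\geq2$, then $S_0$ and $\bar S_0$ are invertible by \eqref{eq:first}. Suppose that the $A_{n,\iota}$ span and that $S_n,\bar S_n$ are invertible. Then the $A_{n+1,\iota}=S_nA_{n,\iota}\bar S_n$ span as well, so $\kappa_n\kappa_{n+1}\neq0$. If $n+2<D$, then $S_{n+1}$ and $\bar S_{n+1}$ are invertible by \eqref{eq:next}. Induction gives (ii).
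\end{proof}

\section{Undecidability of Algebraic Identities}\label{sec:machines}

\subsection{Counter Machines}

\begin{definition}
A \textbf{residue-affine map} is a partial map $\gamma$ of $\{0,1,2,\dots\}$ of the form
$$\gamma(Mj+\rho)=p_\rho\,j+q_\rho\qquad(j\geq0,\ \rho\in\mathcal R),$$
where $M\geq1$, $\mathcal R\subseteq\{0,\dots,M-1\}$, and $p_\rho,q_\rho$ are nonnegative integers. For $n\geq1$, the \textbf{height} $h(n)$ is the largest number in the orbit $n,\gamma(n),\gamma^2(n),\dots$ before its first visit to $0$. If the orbit never visits $0$, we put $h(n)=\infty$.
\end{definition}

The next lemma is essentially due to Conway \cite{Con}.

\begin{lem}\label{lem:machine}
There is a residue-affine map for which $\{n:\ h(n)<\infty\}$ is a complete recursively enumerable set.
\end{lem}

\begin{proof}
By \cite[Chapter 14]{Min}, there is a machine with two counters whose halting problem is complete. Number its states $1,\dots,Q-1$. Encode the state $q$ with counter values $a,b$ by $Qm+q$, where $m=2^a3^b$. Let $\pi\in\{2,3\}$ be the prime belonging to the counter used in state $q$. An increment replaces $m$ by $\pi m$. A conditional decrement replaces $m$ by $m/\pi$ if $\pi$ divides $m$, and leaves $m$ unchanged otherwise. The next state depends only on $q$ and on $m$ modulo $6$. Send all codes of halting configurations to $0$.

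If $m=6j+m_0$ with $0\leq m_0<6$, the code is $6Qj+\rho$ with $\rho=Qm_0+q$. In every case the next code is $p_\rho j+q_\rho$, for nonnegative integers depending only on $\rho$. This defines a residue-affine map with $M=6Q$. The orbit of a code visits $0$ exactly when the machine halts.
\end{proof}

\subsection{The Series Attached to a Map}

Given $\gamma$, we add to \eqref{eq:system} the equations
\begin{equation}\label{eq:machine}
w_\rho=y+s^{p_\rho}\,w_\rho\,\bar s^{M}\quad(\rho\in\mathcal R),\qquad
z=y+z\sum_{\rho\in\mathcal R}s^{q_\rho}\,w_\rho\,\bar s^{\rho}.
\end{equation}
The enlarged system is proper. For $n\geq1$ put
$$f^{(n)}=z\,s^n\,y.$$
This is one more proper equation, so $f^{(n)}$ is algebraic. Solving \eqref{eq:machine} by iteration gives
\begin{equation}\label{eq:orbit}
f^{(n)}=\sum_{l\geq0}y\,g^l\,s^n\,y,\qquad\text{where}\qquad g=\sum_{m\in\operatorname{dom}\gamma}s^{\gamma(m)}\,y\,\bar s^{m}.
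\end{equation}
In particular, $f^{(n)}\in y\cF y$.

\begin{thm}\label{thm:main}
Fix $r\geq1$.
\begin{itemize}
\item[(i)] For every residue-affine map and all $n,D\geq1$, the series $f^{(n)}$ vanishes on $\cV_{rD,r}$ if and only if $D\leq h(n)$. If $D>h(n)$, it is nonzero at some pair with $Y=\Pi_0$.
\item[(ii)] Problem \ref{prob:alg} is undecidable. More precisely, it is $\Pi^0_1$-complete.
\item[(iii)] No computable function of the system bounds the least size of a pair of rank at most $r$ at which a failing identity fails.
\end{itemize}
\end{thm}

\begin{proof}
(i) Evaluate everything at $(tX,tY)$, for a tridiagonal pair of depth $D$. By Proposition \ref{prop:shift}, $s^my\bar s^{m'}$ is supported in the block $(m,m')$, and it is zero if $m\geq D$ or $m'\geq D$. Hence $g^ls^ny$ is zero unless $n,\gamma(n),\dots,\gamma^l(n)$ are all defined and smaller than $D$. In that case it is the single product
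\begin{equation}\label{eq:product}
\big(s^{\gamma^l(n)}y\bar s^{\gamma^{l-1}(n)}\big)\cdots\big(s^{\gamma(n)}y\bar s^{n}\big)\,s^ny,
\end{equation}
which is supported in the block $(\gamma^l(n),0)$. Left multiplication by $y$ annihilates it unless $\gamma^l(n)=0$.

If $D\leq h(n)$, the orbit cannot reach $0$ while staying below $D$. Then every term of \eqref{eq:orbit} is zero, and Lemma \ref{lem:density} shows that $f^{(n)}$ vanishes on $\cV_{rD,r}$.

If $D>h(n)$, then $D\geq2$, and we take the pair from Lemma \ref{lem:nondeg}. Let $l$ be the time of the first visit to $0$. By Proposition \ref{prop:shift} (ii), the $(0,0)$ block $P$ of \eqref{eq:product} is invertible over $\RR(t)$. The $(0,0)$ block of the value of $f^{(n)}$ is
$$t\Big(I_r+\sum_{j\geq1}(g^j)_{00}\Big)P.$$
The bracket is congruent to $I_r$ modulo $t$, so this block is nonzero.

(ii) A failing identity is witnessed by numbers $N,k$ such that $f_k(X,BC)$ is a nonzero polynomial in the entries of $X,B,C$. This can be checked for each $N$ and $k$, so the failing identities are recursively enumerable. Completeness follows from (i) and Lemma \ref{lem:machine}.

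(iii) By (i), such a function would give a computable bound on $h(n)$ whenever $h(n)$ is finite. One could then decide whether $h(n)<\infty$, by following the orbit until it reaches $0$, stops, repeats or exceeds the bound. This contradicts Lemma \ref{lem:machine}.
\end{proof}

By (ii), the valid identities are not recursively enumerable. So every sound proof system with effectively checkable proofs misses some of them. By (iii), Proposition \ref{prop:rational} has no analogue for algebraic series.

\subsection{Context-Free Grammars}

Think of $y$ as a blank which separates blocks. The \textbf{bag} of the word $yx^{l_1}yx^{l_2}\cdots yx^{l_k}y$ is the multiset $\{l_1,\dots,l_k\}$. We consider grammars without empty or unit productions, and we allow a production to be listed several times.

\begin{cor}\label{cor:bags}
Consider pairs of context-free grammars which generate words of the above form. It is undecidable whether the two grammars have the same number of derivation trees for every bag.
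\end{cor}

\begin{proof}
At a pair with $Y=BC$ of rank one, the above word takes the value $m_{l_1}\cdots m_{l_k}Y$, where $m_l=CX^lB\in\CC$. The numbers $m_0,\dots,m_{N-1}$ can be prescribed freely, by taking $X$ diagonal with distinct entries. So a series in $y\cF y$ vanishes on every $\cV_{N,1}$ if and only if its coefficients add up to zero over each bag.

For $n\geq2$ we have $f^{(n)}=yvy$, where $v=s^n+gv$ is algebraic. Put a system for $v$ into the form \eqref{eq:quadratic}, substitute $w_i=w_i^+-w_i^-$, and collect positive and negative terms. This writes $v=v^+-v^-$, where $v^\pm$ solve a proper system with nonnegative integer coefficients. The series $yv^\pm y$ count the derivation trees of two grammars \cite{CS}. Now apply Theorem \ref{thm:main} with $r=1$.
\end{proof}

If one ignores the order of all letters, rather than the order of blocks, the problem is decidable \cite{KS,BCNSW}.

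\begin{rem}
The rank bound is essential to our method. Step 2 of the proof of Proposition \ref{prop:shift} relies on vanishing products of nonzero elements, and $\cF$ itself has no zero divisors.
\end{rem}

\section{Free Probability}\label{sec:free}

\subsection{Unitary Realizations}

Let $\cA$ be the von Neumann algebra of the free group on generators $u_0,u_1,u_2,\dots$, with its trace $\tau$. Thus $\tau(1)=1$, and $\tau$ vanishes on all other group elements. The $u_i$ are \textbf{free Haar unitaries}. By Voiculescu's theorem, they describe the large size limit of independent Haar distributed random unitary matrices; see \cite{MS}.

\begin{definition}
A \textbf{unitary realization} consists of an orthogonal matrix $O\in M_d(\QQ)$ and a list of $d$ labels $\Delta_1,\dots,\Delta_d$. Each label is one of the symbols $1$, $X$, $J$, $u_i$, $u_i^{-1}$. For a unitary matrix $X\in U(N)$ we put $J=\diag(-1,1,\dots,1)\in U(N)$ and
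$$R(X)=\diag(\Delta_1,\dots,\Delta_d)\,O,\qquad H(X)=R(X)+R(X)^*.$$
These are elements of $M_d(\CC)\otimes M_N(\CC)\otimes\cA$, where $X$ and $J$ act in the second factor and the $u_i$ in the third. Distributions are taken with respect to the normalized trace.
\end{definition}

The operator $R(X)$ is unitary, and $H(X)$ is a selfadjoint linear pencil in the $u_i$ and $u_i^*$. Each $u_i$ can be written as a product of two free symmetric Bernoulli variables. So for any given $X$, the distribution of $H(X)$ can be computed by the method of \cite{BMS,HMS}. The \textbf{arcsine law} is the distribution of $u_0+u_0^*$.

\begin{prob}\label{prob:free}
Given a unitary realization, decide whether $H(X)$ has the arcsine law for all $N$ and all $X\in U(N)$.
\end{prob}

\begin{thm}\label{thm:free}
From a residue-affine map and a number $n\geq1$ one can compute a unitary realization with the following properties.
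\begin{itemize}
\item[(i)] If $N\leq h(n)$, then $H(X)$ has the arcsine law for every $X\in U(N)$.
\item[(ii)] If $N>h(n)$, then for Haar almost every $X\in U(N)$ it does not.
\end{itemize}
Consequently Problem \ref{prob:free} is undecidable, and its positive instances are not recursively enumerable.
\end{thm}

Two points need care in deducing this from Theorem \ref{thm:main}. First, moments of a selfadjoint operator normally mix a pencil with its adjoint, which would destroy the cancellations in \eqref{eq:system}. We avoid this by making $R(X)$ unitary, so that only its powers matter. Second, closing up a realization under the trace feeds the output back into the equations. We make the output enter quadratically, so that the feedback disappears when the output is zero.

\subsection{Construction of the Realization}

Take $r=1$, and bring the system for $f=f^{(n)}$ into the form \eqref{eq:quadratic}, with $f=w_1$. From now on $Y=(I-J)/2$ is the projection onto the first coordinate.

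\begin{algorithm}\label{alg}
We build a directed graph whose edges have a weight and a label, and then turn it into a unitary realization.
\begin{enumerate}
\item Take two vertices $i^-,i^+$ for each unknown $w_i$, one vertex $[ijk]$ for each nonzero $c_{ijk}$, and two further vertices $\vp,\vq$.

\item Draw three edges from $i^-$ to $i^+$, with labels $X,1,J$ and respective weights $\alpha_i,\beta_i/2,-\beta_i/2$.

\item A \emph{call} is a triple $\varepsilon=(v,v',l)$, consisting of two vertices and the index of an unknown, together with a weight $c_\varepsilon$. For each nonzero $c_{ijk}$ take the two \emph{inner calls} $(i^-,[ijk],j)$ and $([ijk],i^+,k)$, with weights $c_{ijk}$ and $1$. Take also the two \emph{outer calls} $\varepsilon_1=(\vp,\vq,1)$ and $\varepsilon_2=(\vq,\vp,1)$, with weight $1$.

\item Give each call $\varepsilon=(v,v',l)$ its own generator $u_\varepsilon\neq u_0$. Draw an edge $v\to l^-$ with label $u_\varepsilon$ and weight $c_\varepsilon$, and an edge $l^+\to v'$ with label $u_\varepsilon^{-1}$ and weight $1$.

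\item Let $L$ be the matrix, indexed by the edges, in which $L_{ee'}$ is the weight of $e$ if $e'$ starts where $e$ ends, and is $0$ otherwise. Choose a rational orthogonal matrix $O$ whose upper left corner is $\theta L$ for some $\theta>0$.

\item Give each index of $O$ which belongs to an edge the label of that edge. Give all other indices the label $u_0$.
\end{enumerate}
\end{algorithm}

Step (5) can be done with the linear combination of unitaries construction from quantum computing \cite{CW}. The entries of $4L$ are even integers. Each matrix $\pm2E_{ee'}$ is a sum of two signed permutation matrices, which agree at $(e,e')$ and are opposite elsewhere. After adding pairs $I,-I$, we obtain $4L=P_1+\dots+P_{4^b}$ with signed permutation matrices $P_a$. Let $\Omega$ be the Walsh--Hadamard matrix of size $4^b$, normalized to have entries $\pm2^{-b}$, with positive first row and column. Then
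$$O=(\Omega\otimes I)\,\diag(P_1,\dots,P_{4^b})\,(\Omega\otimes I)$$
is rational and orthogonal, and its corner is $4^{1-b}L$.

\subsection{Computation of the Moments}

Let $T$ be the weighted adjacency matrix of the graph. Its $(v,v')$ entry is the sum of weight times label over all edges $v\to v'$. Write $\Tr$ for the unnormalized trace on all matrix factors, and put
$$\mu_k=(\Tr\otimes\tau)(T^k).$$

\begin{lem}\label{lem:dilation}
For $k\geq1$ we have $(\Tr\otimes\tau)(R(X)^k)=\theta^k\mu_k$.
\end{lem}

\begin{proof}
Expand the left side as a sum over closed sequences of indices of $O$. The label $u_0^{-1}$ never occurs. So a sequence which meets the label $u_0$ gives a nontrivial group element and contributes zero. The remaining sequences contribute the closed walks of length $k$ in the graph, each with an additional factor $\theta^k$.
\end{proof}

\begin{lem}\label{lem:moments}
Let $X\in U(N)$.
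\begin{itemize}
\item[(i)] If $f$ vanishes at $(X,Y)$, then $\mu_k=0$ for all $k\geq1$.
\item[(ii)] Let $k_0\geq1$, and suppose that $f_k(X,Y)=0$ for all $k<k_0$. Put $F=f_{k_0}(X,Y)$ and $\nu=5k_0-2$. Then $\mu_{2\nu}=2\nu\Tr(F^2)$.
\end{itemize}
\end{lem}

\begin{proof}
We replace the weight of the call $\varepsilon_1$ by a parameter $\lambda$, so that $\mu_k$ becomes a polynomial $\mu_k(\lambda)$. Write
$$T=T_0\otimes1+\sum_\ell T_\ell\otimes\ell,$$
where $\ell$ runs over the letters $u_\varepsilon^{\pm1}$, and put $G=\sum_{k\geq0}t^k(\operatorname{id}\otimes\tau)(T^k)$.

\emph{Step 1: first-return equations.} The series $G$ is the total weight of the closed walks at the identity of the Cayley tree. Here a step along $\ell$ has weight $tT_\ell$, and staying in place has weight $tT_0$. Let $\sigma_\ell$ be the total weight of the walks which begin with the step $\ell$ and end at their first return. Cutting walks at their returns gives, as in \cite{Woe},
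\begin{equation}\label{eq:tree}
\begin{gathered}
G=(I-\Sigma)^{-1},\qquad \Sigma=tT_0+\sum_\ell\sigma_\ell,\\
\sigma_\ell=t^2\,T_\ell\,(I-\Sigma+\sigma_{\ell^{-1}})^{-1}\,T_{\ell^{-1}} .
\end{gathered}
\end{equation}
Write the last equations as $\sigma=\Phi(\sigma)$. On tuples without constant terms, $\Phi$ turns a congruence modulo $t^k$ into a congruence modulo $t^{k+2}$. In particular, its fixed point is unique. For a call $\varepsilon=(v,v',l)$ the equations read
\begin{equation}\label{eq:calls}
\begin{aligned}
\sigma_{u_\varepsilon}&=t^2c_\varepsilon\,E_{vv'}\otimes\big[(I-\Sigma+\sigma_{u_\varepsilon^{-1}})^{-1}\big]_{l^-l^+},\\
\sigma_{u_\varepsilon^{-1}}&=t^2c_\varepsilon\,E_{l^+l^-}\otimes\big[(I-\Sigma+\sigma_{u_\varepsilon})^{-1}\big]_{v'v}.
\end{aligned}
\end{equation}

\emph{Step 2: an approximate solution.} Put $W_i=t^{-4}w_i(t^5X,t^5Y)$. By \eqref{eq:quadratic},
\begin{equation}\label{eq:W}
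W_i=t(\alpha_iX+\beta_iY)+t^4\sum_{j,k}c_{ijk}W_jW_k .
\end{equation}
Define $\sigma^0_{u_\varepsilon}=t^2c_\varepsilon E_{vv'}\otimes W_l$ for the inner calls $\varepsilon=(v,v',l)$, and $\sigma^0_\ell=0$ for all other letters. The corresponding matrix $\Sigma^0$ has entries only at the positions $(i^-,i^+)$, $(i^-,[ijk])$ and $([ijk],i^+)$. So it is strictly upper triangular in a suitable order of the vertices. By \eqref{eq:W}, the $(i^-,i^+)$ entry of $(I-\Sigma^0)^{-1}$ is $W_i$.

Hence $\sigma^0$ satisfies the first equation in \eqref{eq:calls} for all inner calls. It satisfies the second equation for all calls, because the positions just listed contain no path from $v'$ to $v$. So $\Phi(\sigma^0)$ differs from $\sigma^0$ only in the two components
\begin{equation}\label{eq:defect}
\Phi(\sigma^0)_{u_{\varepsilon_1}}=\lambda t^2E_{\vp\vq}\otimes W_1,\qquad
\Phi(\sigma^0)_{u_{\varepsilon_2}}=t^2E_{\vq\vp}\otimes W_1 .
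\end{equation}

If $f$ vanishes at $(X,Y)$, then $W_1=0$ and $\sigma=\sigma^0$. The matrix $G$ is then unitriangular, so $\Tr G$ is constant in $t$. This proves (i).

\emph{Step 3: the first possibly nonzero moment.} Suppose first that $\lambda=0$. Then $\Phi(\sigma^0)$ is an exact solution. Indeed, the only new entry of $\Sigma$ is at $(\vq,\vp)$, both components belonging to $\varepsilon_1$ vanish, and there is no path from $\vp$ to $\vq$. Again $G$ is unitriangular, so $\mu_k(0)=0$ for $k\geq1$.

Now let $\lambda$ be arbitrary. Under the hypothesis of (ii) we have $t^2W_1=t^\nu F+O(t^{\nu+1})$. By \eqref{eq:defect}, $\Phi(\sigma^0)\equiv\sigma^0$ modulo $t^\nu$. Hence $\sigma\equiv\sigma^0$ modulo $t^\nu$, and so $\sigma\equiv\Phi(\sigma^0)$ modulo $t^{\nu+2}$. By \eqref{eq:calls}, the rows and columns $\vp,\vq$ of $\Sigma$ contain only $\sigma_{u_{\varepsilon_1}}$ and $\sigma_{u_{\varepsilon_2}}$. It follows that $G_{\vq\vp}=t^\nu F+O(t^{\nu+1})$, and
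\begin{equation}\label{eq:leading}
\Tr(\sigma_{u_{\varepsilon_1}}G)=\lambda\,t^{2\nu}\Tr(F^2)+O(t^{2\nu+1}).
\end{equation}

On the other hand, $\sigma_{u_{\varepsilon_1}}G$ is the total weight of the closed walks which begin with the step $u_{\varepsilon_1}$. Since $\lambda\,\partial T/\partial\lambda=T_{u_{\varepsilon_1}}\otimes u_{\varepsilon_1}$, the trace property gives
$$\Tr(\sigma_{u_{\varepsilon_1}}G)=\sum_{k\geq1}t^k\,(\Tr\otimes\tau)\Big(\lambda\frac{\partial T}{\partial\lambda}\,T^{k-1}\Big)=\sum_{k\geq1}\frac{t^k}{k}\,\lambda\,\mu_k'(\lambda).$$
Comparison with \eqref{eq:leading} yields $\mu_{2\nu}'(\lambda)=2\nu\Tr(F^2)$. Integrating from $0$ to $1$ proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Use the realization from Algorithm \ref{alg}. The operator $R(X)^k+R(X)^{-k}$ is a fixed polynomial of degree $k$ in $H(X)$, and for $k\geq1$ this polynomial has mean zero under the arcsine law. By Lemma \ref{lem:dilation}, $H(X)$ therefore has the arcsine law if and only if $\operatorname{Re}\mu_k=0$ for all $k\geq1$.

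If $N\leq h(n)$, then $f$ vanishes on $\cV_{N,1}$ by Theorem \ref{thm:main} (i). So assertion (i) follows from Lemma \ref{lem:moments} (i).

Let $N>h(n)$. By Theorem \ref{thm:main} (i), there is a least $k_0$ such that $X\mapsto f_{k_0}(X,Y)$ is not identically zero on $M_N(\CC)$. Since $f\in y\cF y$, we have $f_{k_0}(X,Y)=\varphi(X)Y$ for a nonzero polynomial $\varphi$ with rational coefficients. By Lemma \ref{lem:moments} (ii),
$$\mu_{2\nu}=2\nu\,\varphi(X)^2\qquad\text{for all }X\in U(N).$$

Suppose that $\operatorname{Re}\varphi^2$ vanishes on $U(N)$. For each $X\in U(N)$, the function $\vartheta\mapsto\varphi(e^{i\vartheta}X)^2$ is a trigonometric polynomial with only nonnegative frequencies and with real constant term. Its real part is zero, so it is zero. Thus $\varphi$ vanishes on $U(N)$. This is impossible, because $U(N)$ is Zariski dense in $M_N(\CC)$.

So $\operatorname{Re}\varphi^2$ is a nonzero real analytic function on the connected group $U(N)$, and its zero set has Haar measure zero. This proves (ii). The last assertion follows from Lemma \ref{lem:machine}.
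\end{proof}

\subsection{Examples}

\begin{example}[Counting atoms]
Let $r=1$, and let $\mu$ be a probability measure on $\RR$ which is supported on exactly $D$ points. On $L^2(\mu)$, let $X$ be multiplication by the coordinate function, and let $Y$ be the projection onto the constants. In the basis of orthonormal polynomials this pair is nondegenerate of depth $D$. By Proposition \ref{prop:shift}, the series $s^ny$ vanishes at $(X,Y)$ if and only if $D\leq n$. So the nine equations \eqref{eq:system} produce one algebraic series $s$ whose index of nilpotency is the number of atoms of $\mu$, for all such measures at once.
\end{example}

\begin{example}[The $3n+1$ map]
Take $r=1$, $M=2$, and
$$\gamma(2j)=6j+3,\qquad\gamma(2j+1)=j .$$
This is the Collatz map shifted by one, so that the target $1$ becomes $0$. Together, \eqref{eq:system} and \eqref{eq:machine} consist of twelve equations.

The Collatz orbit of $27$ has maximum $9232$, so $h(26)=9231$. The identity
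$$z\,s^{26}\,y=0$$
therefore holds at all pairs with $\rank Y\leq1$ of size at most $9231$, and it fails in size $9232$. The corresponding operator $H(X)$ has exactly the arcsine law for every unitary matrix $X$ of size at most $9231$, and for almost no unitary matrix of size $9232$. The Collatz conjecture is equivalent to the statement that none of the identities $z\,s^ny=0$, $n\geq1$, holds in all dimensions.
\end{example}

\end{document}
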